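\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\fb}{\partial_F G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A zero-two law and the unique trace property]
{A zero-two law and the unique trace property for discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuillard, Kalantar, Kennedy and Ozawa proved that the reduced
C*-algebra of a discrete group has only one tracial state exactly when
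the group has no non-trivial amenable normal subgroup. We give an
elementary proof that makes no use of boundaries or crossed products. It
is a calculation with finitely supported probability measures on the
group, based on Reiter's condition, the Cauchy--Schwarz inequality and
the binomial theorem. The main step is a zero-two law for a seminorm on
the group algebra. We also show that this seminorm equals the
$\ell^1$-norm precisely when the group is C*-simple.
\end{abstract}

\subjclass[2020]{Primary 46L05; Secondary 43A07, 60B15}
\keywords{reduced C*-algebra, unique trace, amenable radical, zero-two law}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $G$ is a discrete group of arbitrary cardinality, $\lambda$
is its left regular representation, and $\ca_r(G)$ is the C*-algebra
generated by the unitaries $\lambda_g$. By a trace we mean a tracial
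state. There is always the faithful trace
$\tau_\lambda(x)=\ip{x\delta_e,\delta_e}$. One says that $G$ has the
\emph{unique trace property} if $\ca_r(G)$ has no other trace, and that
$G$ is \emph{C*-simple} if $\ca_r(G)$ is simple. The \emph{amenable
radical} $R_a(G)$ is the amenable normal subgroup of $G$ that contains
all the others \cite{D1957}.

The study of these properties goes back to the work of Powers
\cite{P1975} on free groups. The groups with a unique trace were
determined some forty years later by Breuillard, Kalantar, Kennedy and
Ozawa \cite[Theorems 1.3 and 4.1]{BKKO}.

\begin{thm}[\cite{BKKO}]\label{thm:main}
Every trace on $\ca_r(G)$ vanishes at $\lambda_t$ for all
$t\notin R_a(G)$. The group $G$ has the unique trace property if and
only if $R_a(G)=\{e\}$. In particular, C*-simplicity implies the unique
trace property.
\end{thm}

The original proof extends a trace to an equivariant map on the crossed
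product $C(\fb)\rtimes_r G$, where $\fb$ is the Furstenberg boundary.
The simplest proof previously known to us is due to Haagerup
\cite[Section 3]{H2016}. It replaces the equivariant map by a limit of
states on a crossed product, and concludes with a multiplicative domain
argument. Both proofs reach the amenable radical through Furman's theorem
\cite{F2003}, which identifies it as the common kernel of all boundary
actions, and so both rest on Furstenberg's theory of boundaries
\cite{F1973,G1976}.

The purpose of this paper is to prove Theorem \ref{thm:main} without any
of these tools. Let $\cP$ be the set of finitely supported probability
measures on $G$, viewed inside the group algebra $\bC[G]$, and put
\[
N(a)=\sup_{\nu\in\cP}\,\inf_{\mu\in\cP}\|a\nu\mu\|_1,\qquad a\in\bC[G].
\]
Thus $N(1-t)=0$ says that every $\nu\in\cP$ can be made almost invariant
under $t$ by convolving on the right. The proof consists of three
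observations.
\begin{enumerate}
\item[(a)] The elements $t$ with $N(1-t)=0$ form an amenable normal
subgroup.
\item[(b)] The only possible values of $N(1-t)$ are $0$ and $2$.
\item[(c)] If $N(1-t)=2$, then there are averages of conjugates of
$\lambda_t$ of arbitrarily small norm, so every trace vanishes at
$\lambda_t$.
\end{enumerate}
Each takes a paragraph. The argument involves no compactness, no
Hahn--Banach extension and no auxiliary space on which $G$ acts, and it
produces the almost invariant measures on the radical directly.
Haagerup's averaging theorem \cite[Theorem 4.3]{H2016}, which strengthens
Theorem \ref{thm:main}, is obtained on the way.

By (a)--(c), the unique trace property amounts to the equality
$N(a)=\|a\|_1$ for the elements $a=1-t$. Asking for it on all of $\bC[G]$
gives C*-simplicity. We prove this in a form that includes the
characterizations of Kalantar and Kennedy \cite{KK2017} and of
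\cite[Theorems 1.1, 1.2 and 3.1]{BKKO}.

\begin{thm}\label{thm:simple}
The following conditions on $G$ are equivalent:
\begin{enumerate}
\item $G$ is C*-simple,
\item $\lambda_{G/H}$ is weakly equivalent to $\lambda$ whenever
$H\le G$ is amenable,
\item the action of $G$ on $\fb$ is free,
\item some $G$-boundary is topologically free,
\item $N(a)=\|a\|_1$ for every $a\in\bC[G]$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:simple} is a complement and plays no part in the proof
of Theorem \ref{thm:main}. Its proof also avoids crossed products and
completely positive maps, but the dynamical steps are adapted from
\cite{BKKO}, and the only novelty we claim there is condition (5).

Several of our ingredients are classical. The quantity
$\inf_\mu\|a\mu\|_1$ was studied by Reiter and Glicksberg (see
\cite{G1963}). The model for (b) is the zero-two law of Ornstein and
Sucheston for Markov operators \cite{OS1970}, and the device of extracting
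a factor $(1+t)/2$ and then applying a binomial estimate comes from
Foguel's treatment of that law \cite{F1971,F1976}. Averaging over
conjugates is the method of Powers. Closest in spirit is the work of
Alpeev \cite{A2024,A2025}, who relates C*-simplicity to freeness of the
action on Poisson boundaries. In \cite{A2024} he compares convolutions
with their translates in total variation, taking as input Kennedy's
criterion \cite{K2020}, which is itself proved with boundaries. As far as
we know, the seminorm $N$ and the use of a zero-two law to prove
Theorem \ref{thm:main} are new.

Section \ref{sec:seminorm} establishes (a) and (b). Section
\ref{sec:trace} establishes (c) and completes the proof of Theorem
\ref{thm:main}. Theorem \ref{thm:simple} is proved in Section
\ref{sec:simple}.

\section{A seminorm on the group algebra}\label{sec:seminorm}

In this section we prove the two facts about $N$ that do not involve
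operators.

\subsection{Definitions}
We identify $g\in G$ with the point mass at $g$, write $1$ for the unit
of $\bC[G]$, and write convolution as multiplication. The set $\cP$ is
closed under multiplication, and $\|a\mu\|_1\le\|a\|_1$ for
$a\in\bC[G]$ and $\mu\in\cP$. We use amenability in the form of
\emph{Reiter's condition} (see \cite[Theorem 2.6.8]{BO2008}): a group $H$
is amenable if and only if for every finite $F\subset H$ and $\eps>0$
there is a finitely supported probability measure $\mu$ on $H$ with
$\|(1-s)\mu\|_1<\eps$ for all $s\in F$.

\begin{defn}
For $a\in\bC[G]$, let
\[
d(a)=\inf_{\mu\in\cP}\|a\mu\|_1
\qquad\text{and}\qquad
N(a)=\sup_{\nu\in\cP}d(a\nu).
\]
\end{defn}

Since $1\in\cP$ and $\nu\cP\subset\cP$, we have
\begin{equation}\label{eq:mono}
d(a)\le d(a\nu)\le N(a\nu)\le N(a)\le\|a\|_1,\qquad \nu\in\cP.
\end{equation}

\begin{lem}\label{lem:seminorm}
The function $N$ is a seminorm, and $N(gah)=N(a)$ for $g,h\in G$.
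\end{lem}

\begin{proof}
Homogeneity is clear. Invariance holds because left multiplication by $g$
is isometric and $h\cP=\cP$. Given $a,b\in\bC[G]$, $\nu\in\cP$ and
$\eps>0$, first choose $\mu\in\cP$ with $\|a\nu\mu\|_1<N(a)+\eps$, and
then $\mu'\in\cP$ with $\|b(\nu\mu)\mu'\|_1<N(b)+\eps$. Then
$\|(a+b)\nu\mu\mu'\|_1<N(a)+N(b)+2\eps$, which gives the triangle
inequality.
\end{proof}

\subsection{Amenability of the kernel}

\begin{lem}\label{lem:kernel}
The set $K=\{t\in G:N(1-t)=0\}$ is an amenable normal subgroup of $G$.
\end{lem}

\begin{proof}
It is a normal subgroup by Lemma \ref{lem:seminorm} and the identities
\[
1-st^{-1}=(1-s)-st^{-1}(1-t),\qquad 1-gtg^{-1}=g(1-t)g^{-1}.
\]
Given $t_1,\dots,t_n\in K$ and $\eps>0$, choose
$\mu_1,\dots,\mu_n\in\cP$ in turn so that
$\|(1-t_i)\mu_1\cdots\mu_i\|_1<\eps$. Then $\mu=\mu_1\cdots\mu_n$
satisfies $\|(1-t_i)\mu\|_1<\eps$ for every $i$. Fix representatives $c$
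for the cosets $Kc$, and push $\mu$ forward under the map $kc\mapsto k$.
This commutes with left translation by $K$ and does not increase
$\ell^1$-norms, so we obtain Reiter's condition for $K$.
\end{proof}

\subsection{The zero-two law}

\begin{prop}\label{prop:zero-two}
For every $t\in G$, either $N(1-t)=0$ or $N(1-t)=2$.
\end{prop}

\begin{proof}
Suppose that $N(1-t)<2-2\delta$ with $0<\delta<1$, and let $m=(1+t)/2$.
We claim that
\begin{equation}\label{eq:claim}
N(a)\le N(am)\qquad\text{for every }a\in\bC[G].
\end{equation}
Given $\nu\in\cP$, choose $\mu\in\cP$ such that $\omega=\nu\mu$ satisfies
$\|(1-t)\omega\|_1<2-2\delta$. The pointwise minimum of $\omega$ and
$t^{-1}\omega$ has mass $1-\frac12\|(1-t)\omega\|_1>\delta$. Normalizing
it gives $\rho\in\cP$ with $\delta\rho\le\omega$ and
$\delta t\rho\le\omega$. Hence $\delta m\rho\le\omega$, that is,
\[
\omega=\delta\,m\rho+(1-\delta)\sigma\qquad\text{for some }\sigma\in\cP.
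\]
By \eqref{eq:mono} and Lemma \ref{lem:seminorm},
\[
d(a\nu)\le N(a\omega)\le\delta N(am)+(1-\delta)N(a).
\]
Taking the supremum over $\nu$ and rearranging proves \eqref{eq:claim}.

Now apply \eqref{eq:claim} $n$ times, starting from $a=1-t$. The binomial
coefficients increase and then decrease, so
\[
N(1-t)\le\|(1-t)m^n\|_1
\le\frac1{2^n}\sum_{j=0}^{n+1}\left|\binom nj-\binom n{j-1}\right|
=\frac2{2^n}\binom n{\lfloor n/2\rfloor}.
\]
The right side tends to $0$ as $n\to\infty$.
\end{proof}

\section{Uniqueness of the trace}\label{sec:trace}

In this section we prove Theorem \ref{thm:main}. For $\nu\in\cP$ and
$x\in\ca_r(G)$, write
\[
A_\nu(x)=\sum_{g\in G}\nu(g)\,\lambda_g^*x\lambda_g.
\]

\begin{thm}\label{thm:element}
For $t\in G$, the following are equivalent:
\begin{enumerate}
\item $t\notin R_a(G)$,
\item $N(1-t)=2$,
\item $\inf_{\nu\in\cP}\|A_\nu(\lambda_t)\|=0$,
\item $\tau(\lambda_t)=0$ for every trace $\tau$ on $\ca_r(G)$.
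\end{enumerate}
\end{thm}

The passage from measures to operators is made by one inequality.

\begin{lem}\label{lem:disc}
For $t\in G$ and $\nu\in\cP$,
\[
\|A_\nu(\lambda_t)\|^2+d\big((1-t)\nu\big)^2\le4.
\]
\end{lem}

\begin{proof}
Let $\xi\in\ell^2(G)$ be a finitely supported unit vector. Put $u=|\xi|$
and $\mu=u^2\in\cP$. For $s\in G$, the Cauchy--Schwarz inequality gives
\[
\|(1-s)\mu\|_1^2\le\|u-\lambda_su\|_2^2\,\|u+\lambda_su\|_2^2
=4-4\ip{\lambda_su,u}^2\le4-4|\ip{\lambda_s\xi,\xi}|^2.
\]
So the point $\big(2|\ip{\lambda_s\xi,\xi}|,\ \|(1-s)\mu\|_1\big)$ lies
in the disc of radius $2$ about the origin. Average these points over
$s=g^{-1}tg$ with weights $\nu(g)$. The average is again in the disc, and
its first coordinate is at least $2|\ip{A_\nu(\lambda_t)\xi,\xi}|$. Its
second coordinate is at least $\|(1-t)\nu\mu\|_1$, because
$(1-t)g\mu=g(1-g^{-1}tg)\mu$. Therefore
\[
4|\ip{A_\nu(\lambda_t)\xi,\xi}|^2+d\big((1-t)\nu\big)^2\le4.
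\]
Finally, every bounded operator $x$ satisfies
$\|x\|\le2\sup_\xi|\ip{x\xi,\xi}|$, as one sees by splitting it into real
and imaginary parts.
\end{proof}

For the easy direction we recall a standard fact, with its proof.

\begin{lem}\label{lem:state}
If $H\le G$ is amenable, there is a state $\phi_H$ on $\ca_r(G)$ with
$\phi_H(\lambda_s)=1_H(s)$ for $s\in G$. It is a trace if $H$ is normal.
\end{lem}

\begin{proof}
Take a net $\mu_i\in\cP$ supported on $H$ with $\|(1-s)\mu_i\|_1\to0$ for
$s\in H$, and let $\xi_i=\sqrt{\mu_i}$. For $s\in H$ we have
$\|\xi_i-\lambda_s\xi_i\|_2^2\le\|(1-s)\mu_i\|_1\to0$, and for
$s\notin H$ we have $\ip{\lambda_s\xi_i,\xi_i}=0$. So the vector states
of the $\xi_i$ converge on the span of the $\lambda_s$, and hence on
$\ca_r(G)$, to the required state. If $H$ is normal, then
$1_H(st)=1_H(ts)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:element}]
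If $t\notin R_a(G)$, then $N(1-t)\ne0$ by Lemma \ref{lem:kernel}, so
$N(1-t)=2$ by Proposition \ref{prop:zero-two}. Lemma \ref{lem:disc} shows
that (2) implies (3). A trace $\tau$ satisfies
$|\tau(\lambda_t)|=|\tau(A_\nu(\lambda_t))|\le\|A_\nu(\lambda_t)\|$, so
(3) implies (4). Applying (4) to the trace $\phi_{R_a(G)}$ gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is part of Theorem \ref{thm:element}. It shows that
$\tau_\lambda$ is the only trace when $R_a(G)=\{e\}$. If instead
$e\ne t\in R_a(G)$, then $\phi=\phi_{R_a(G)}$ is a trace different from
$\tau_\lambda$. In that case the closed two-sided ideal
$\{x:\phi(x^*x)=0\}$ contains $1-\lambda_t\ne0$ but not $1$, so $G$ is
not C*-simple.
\end{proof}

\section{Characterizations of C*-simplicity}\label{sec:simple}

In this section we prove Theorem \ref{thm:simple}. A \emph{$G$-boundary}
is a non-empty compact Hausdorff $G$-space on which the weak* closure of
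the orbit of every Radon probability measure contains all point masses.
Equivalently, the action is minimal and strongly proximal. It is
\emph{topologically free} if the fixed point set $\Fix(s)$ has empty
interior for each $s\ne e$. We quote two results of Furstenberg (see
\cite[Section 4]{F1973} and \cite[Chapter III]{G1976}). There is a
$G$-boundary $\fb$ that maps continuously and equivariantly onto every
$G$-boundary. Also, if $G$ acts by affine homeomorphisms on a non-empty
compact convex subset of a locally convex space, then that set contains a
$G$-boundary.

\subsection{Two lemmas on boundaries}
The first lemma is a form of strong proximality adapted to the definition
of $N$.

\begin{lem}\label{lem:concentrate}
Let $U$ be a non-empty open subset of a $G$-boundary $X$, and let
$\eps>0$. There is $\nu\in\cP$ such that $\nu\{g:gy\in U\}>1-\eps$ for
all $y\in X$.
\end{lem}

\begin{proof}
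Choose $z\in U$ and a continuous $f$ with $0\le f\le1_U$ and $f(z)=1$.
If the lemma fails, the convex hull of the functions $y\mapsto f(gy)$
misses the open convex set $\{h\in C(X,\mathbb R):h>1-\eps\}$. That set
is stable under adding non-negative functions, so a separating functional
can be normalized to a probability measure $\eta$. Then
$\int f(gy)\,d\eta(y)\le1-\eps$ for all $g$, and $\delta_z$ is not in the
closure of $G\eta$, a contradiction.
\end{proof}

The second lemma is known from \cite{KK2017,BKKO}. We include a proof,
which follows \cite[Section 2]{BKKO} and incorporates arguments of Gleason
\cite{G1958} and Frol\'ik \cite{Fr1971}.

\begin{lem}\label{lem:universal}
For the action on $X=\fb$, every stabilizer $G_x$ is amenable and every
set $\Fix(s)$ is open.
\end{lem}

\begin{proof}
By Furstenberg's results, there is a continuous equivariant map $b$ from
$X$ to the space of means on $G$. The mean $b(x)$ is $G_x$-invariant.
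Pushing it forward to $G_x$ as in Lemma \ref{lem:kernel} shows that $G_x$
is amenable.

Fix $x_0\in X$, and let $\beta(x)$ be the probability measure on $X$ that
assigns to $f\in C(X)$ the $b(x)$-mean of $g\mapsto f(gx_0)$. The map
$x\mapsto\frac12(\delta_x+\beta(x))$ is continuous and equivariant, so
its image is compact and invariant, and hence contains every point mass.
Since $\frac12(\delta_x+\beta(x))=\delta_z$ forces $x=z$ and
$\beta(z)=\delta_z$, we get $\beta(z)=\delta_z$ for all $z$. It follows
that for open $W\subset X$, the continuous function
$h_W(x)=b(x)\{g:gx_0\in W\}$ equals $1$ on $W$, and so on $\overline W$.
If $W$ and $W'$ are disjoint open sets, then $h_W+h_{W'}\le1$, so their
closures are disjoint.

Now let $W$ be maximal among the open sets with $W\cap sW=\emptyset$.
Then $\overline W\cap s\overline W=\emptyset$, so the closed set
$Z=s^{-1}\overline W\cup\overline W\cup s\overline W$ contains no fixed
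point of $s$. If some $x\notin Z$ were moved by $s$, we could add a small
neighborhood of $x$ to $W$, contrary to maximality. Thus
$\Fix(s)=X\setminus Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:simple}
\texorpdfstring{((1) $\Rightarrow$ (2) $\Rightarrow$ (3) $\Rightarrow$ (4))}{(from 1 to 4)}}
If $H$ is amenable, the GNS representation of $\phi_H$ extends
$\lambda_{G/H}$ to $\ca_r(G)$. It is faithful if $\ca_r(G)$ is simple, so
(1) implies (2).

Assume (2), and suppose that $U=\Fix(s)\subset\fb$ is non-empty for some
$s\ne e$. By Lemma \ref{lem:universal}, $U$ is open, and the permutation
representation $\pi$ on $\ell^2(Gx)$ is weakly equivalent to $\lambda$,
where $x$ is any point of $\fb$. Take $\nu$ from Lemma
\ref{lem:concentrate} with $\eps=1/4$, and let
$a=\sum_g\nu(g)\,g^{-1}sg$. The unitary $\pi(g^{-1}sg)$ is the identity
on $\ell^2(Gx\cap g^{-1}U)$ and preserves its orthogonal complement.
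Hence for every unit vector $\xi$,
\[
\re\ip{\pi(a)\xi,\xi}
\ge\sum_{y\in Gx}|\xi(y)|^2\sum_{g}\nu(g)\big(2\cdot1_U(gy)-1\big)
\ge\frac12.
\]
By weak equivalence, $\re\lambda(a)\ge1/2$. This is impossible, since
$\tau_\lambda(\lambda(a))=0$. So (2) implies (3), and (3) trivially
implies (4). \qed

\subsection{Proof of Theorem \ref{thm:simple}
\texorpdfstring{((4) $\Rightarrow$ (5))}{(from 4 to 5)}}
Let $X$ be a topologically free $G$-boundary, and let $a\in\bC[G]$ have
support $F$. Finitely many closed nowhere dense sets cannot cover $X$, so
there is $x\in X$ for which the points $sx$, $s\in F$, are distinct.
Choose an open neighborhood $U$ of $x$ whose translates $sU$, $s\in F$,
are disjoint, and take $\nu$ from Lemma \ref{lem:concentrate}.

For any $\mu\in\cP$, the restriction $\omega$ of $\nu\mu$ to
$\{g:gx\in U\}$ has mass $\sum_h\mu(h)\,\nu\{g:ghx\in U\}>1-\eps$. The
measures $s\omega$, $s\in F$, have disjoint supports, so
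\[
\|a\nu\mu\|_1\ge\|a\omega\|_1-\|a(\nu\mu-\omega)\|_1
\ge(1-2\eps)\|a\|_1.
\]
As $\mu$ and $\eps$ were arbitrary, $N(a)=\|a\|_1$. \qed

\subsection{Proof of Theorem \ref{thm:simple}
\texorpdfstring{((5) $\Rightarrow$ (1))}{(from 5 to 1)}}
We finish with Powers' averaging argument. A non-zero closed ideal $I$ of
$\ca_r(G)$ contains a positive element $y$ with $\tau_\lambda(y)=1$.
Choose $c\in\bC[G]$ with $c(e)=1$ and $\|y-\lambda(c)\|<1/2$. Let $F$ be
the support of $c$ with $e$ removed, and put $a=\sum_{s\in F}(1-s)$.

Given $0<\eps<1$, condition (5) provides $\nu\in\cP$ with
$d(a\nu)>2|F|-\eps$. Since $\|(1-s)\nu\mu\|_1\le2$ for all $s$ and $\mu$,
the triangle inequality forces $d((1-s)\nu)\ge2-\eps$ for each $s\in F$.
Lemma \ref{lem:disc} then gives $\|A_\nu(\lambda_s)\|\le2\sqrt\eps$, so
\[
\|A_\nu(y)-1\|\le\tfrac12+2\sqrt\eps\,\|c\|_1.
\]
For small $\eps$, the element $A_\nu(y)\in I$ is therefore invertible,
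and $I=\ca_r(G)$. \qed

\begin{thebibliography}{99}

\bibitem{A2024}
A. Alpeev, \emph{Non-C*-simple groups admit non-free actions on their
Poisson boundaries}, arXiv:2409.02013 (2024).

\bibitem{A2025}
A. Alpeev, \emph{A characterization of C*-simplicity of countable groups
via Poisson boundaries}, arXiv:2504.13017 (2025).

\bibitem{BKKO}
E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, \emph{C*-simplicity
and the unique trace property for discrete groups}, Publ. Math. IH\'ES
\textbf{126} (2017), 35--71.

\bibitem{BO2008}
N. Brown and N. Ozawa, \emph{C*-algebras and finite-dimensional
approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{D1957}
M. Day, \emph{Amenable semigroups}, Illinois J. Math. \textbf{1} (1957),
509--544.

\bibitem{F1971}
S. R. Foguel, \emph{On the ``zero-two'' law}, Israel J. Math.
\textbf{10} (1971), 275--280.

\bibitem{F1976}
S. R. Foguel, \emph{More on the ``zero-two'' law}, Proc. Amer. Math. Soc.
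\textbf{61} (1976), 262--264.

\bibitem{Fr1971}
Z. Frol\'ik, \emph{Maps of extremally disconnected spaces, theory of
types, and applications}, in General Topology and its Relations to Modern
Analysis and Algebra, Academia, Prague, 1971, 131--142.

\bibitem{F2003}
A. Furman, \emph{On minimal strongly proximal actions of locally compact
groups}, Israel J. Math. \textbf{136} (2003), 173--187.

\bibitem{F1973}
H. Furstenberg, \emph{Boundary theory and stochastic processes on
homogeneous spaces}, Proc. Sympos. Pure Math. 26, Amer. Math. Soc., 1973,
193--229.

\bibitem{G1976}
S. Glasner, \emph{Proximal flows}, Lecture Notes in Math. 517, Springer,
1976.

\bibitem{G1958}
A. M. Gleason, \emph{Projective topological spaces}, Illinois J. Math.
\textbf{2} (1958), 482--489.

\bibitem{G1963}
I. Glicksberg, \emph{On convex hulls of translates}, Pacific J. Math.
\textbf{13} (1963), 97--113.

\bibitem{H2016}
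U. Haagerup, \emph{A new look at C*-simplicity and the unique trace
property of a group}, in Operator Algebras and Applications: The Abel
Symposium 2015, Springer, 2016; arXiv:1509.05880.

\bibitem{KK2017}
M. Kalantar and M. Kennedy, \emph{Boundaries of reduced C*-algebras of
discrete groups}, J. Reine Angew. Math. \textbf{727} (2017), 247--267.

\bibitem{K2020}
M. Kennedy, \emph{An intrinsic characterization of C*-simplicity}, Ann.
Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 1105--1119.

\bibitem{OS1970}
D. Ornstein and L. Sucheston, \emph{An operator theorem on $L_1$
convergence to zero with applications to Markov kernels}, Ann. Math.
Statist. \textbf{41} (1970), 1631--1639.

\bibitem{P1975}
R. Powers, \emph{Simplicity of the C*-algebra associated with the free
group on two generators}, Duke Math. J. \textbf{42} (1975), 151--156.

\end{thebibliography}
\end{document}
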